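\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{condbeta}{Condition $\beta$}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mX}{\mathcal X}
\newcommand{\mB}{\mathcal B}
\newcommand{\mG}{\mathcal G}
\newcommand{\sL}{\mathscr L}

\title{Minimax Rates for the Interaction Potential\\ in McKean--Vlasov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a periodic interaction potential $W\in H^s(\T^d)$ from $N$ noisy space-time samples of the solution $\rho_W$ of the McKean--Vlasov equation. If the initial density is positive and Lipschitz, with Fourier coefficients of order $|k|^{-\zeta}$, we prove that $W\mapsto\rho_W$ is bi-Lipschitz from $H^{-\zeta-1}$ to $L^2$ on Sobolev balls. We deduce that the minimax rate for $W$ is $N^{-s/(2s+2\zeta+2+d)}$, and that Gaussian process posteriors are rate optimal for both $W$ and $\rho_W$. If the Fourier coefficients are only bounded from below, as in the work of Nickl, Pavliotis and Ray, a debiased estimator attains the same rate and adapts to the smoothness of $W$. This holds in a range of parameters that includes all those for which their theorem gives consistency.
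\end{abstract}

\section{Introduction}

Consider a large population of Brownian particles on the torus $\T^d=\R^d/\Z^d$ that interact in pairs through a potential $W$. In the mean field limit \cite{Sz} their density $\rho=\rho_W$ solves the \emph{McKean--Vlasov equation}
\begin{equation}\label{PDE}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W\ast\rho),\qquad \rho(0,\cdot)=\phi .
\end{equation}
We take the initial density $\phi$ as known, and ask how accurately $W$ can be determined from measurements
\begin{equation}\label{model}
Y_i=\rho_W(t_i,X_i)+\varepsilon_i,\qquad \varepsilon_i\sim^{iid}N(0,1),\qquad i=1,\dots,N.
\end{equation}
The points $(t_i,X_i)$ are iid uniform on $\mX=[0,T]\times\T^d$ and independent of the noise.

The statistical theory of this experiment is due to Nickl, Pavliotis and Ray \cite{NPR}. They assume that the true potential lies in $H^s$ with $s>2+d/2$ (our $s$ is their $\alpha+1$), that $\phi$ is positive and lies in $H^\beta$ for an even integer $\beta\ge3+d$, and that for some $c_0>0$
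\begin{equation}\label{decon}
|\hat\phi(k)|\ge c_0|k|^{-\zeta},\qquad 0\ne k\in\Z^d .
\end{equation}
Their main result \cite[Thm.~3]{NPR} is that the posterior of a truncated Gaussian prior contracts in $L^2$ at the rate $N^{-\theta}$, where
\begin{equation}\label{oldrate}
\theta=\frac{(s+\beta)(\beta-2)/\beta-3\zeta/2}{2s+2\beta+d}.
\end{equation}
This exponent is positive only for large $s$, and it stays below $1/2-1/\beta$ however smooth the potential is. Castre and Nickl \cite{CN} have since found another route to the underlying stability estimates, and have proved polynomial time guarantees for Langevin algorithms. Their contraction theorem \cite[Thm.~3.7]{CN} contains the same losses $(\beta-2)/\beta$ and $3\zeta/2$. We know of no exponent better than \eqref{oldrate}, and of no lower bound, for the model \eqref{model}. For the different experiments in which particles are observed directly, deconvolution estimators and some lower bounds can be found in \cite{DMH,ABPPZ,BPZ}.

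We show that \eqref{oldrate} can be replaced by
\begin{equation}\label{newrate}
\theta^*=\frac{s}{2s+2\zeta+2+d},
\end{equation}
and that no larger exponent is possible. This holds under the hypotheses of \cite{NPR} whenever $\theta>0$. More generally it holds for $s>\max(1+d/2,\zeta-\beta)$ and for positive Lipschitz densities $\phi$ of any real smoothness $\beta\ge1$. When $|\hat\phi(k)|\simeq|k|^{-\zeta}$, as in the example treated in \cite{NPR}, the rate $N^{-\theta^*}$ is attained for every $s>1+d/2$ by the posterior of a rescaled Gaussian prior. Under \eqref{decon} alone we attain it by a one-step correction. We also improve the rate of \cite[Thm.~1]{NPR} for the density $\rho_W$, whose optimality was left open there.

A formal computation suggests \eqref{newrate}. Perturb $W=0$ by a Fourier mode of high frequency $k$, and put $\lambda_k=4\pi^2|k|^2$. The density responds with amplitude about $|\hat\phi(k)|\lambda_kte^{-\lambda_kt}$, which has norm of order $|\hat\phi(k)|/|k|$ in $L^2(dt)$. So the degree of ill-posedness should be $\zeta+1$, and the information on frequency $k$ should lie at times of order $|k|^{-2}$. (Integration in time costs one derivative in the same way when initial conditions are estimated \cite{NiBvM}.) Our main analytical result confirms this for the nonlinear problem:
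\begin{equation}\label{introstab}
\|W-W_0\|_{H^{-\zeta-1}}\lesssim\|\rho_W-\rho_{W_0}\|_{L^2(\mX)} .
\end{equation}
The potentials need not be band-limited or close to each other, and no derivative of the densities appears on the right.

From \cite{NPR} we take two ideas: to invert the operator $\nabla\cdot(\rho_{W_0}\nabla\,\cdot\,)$ in the equation for $\rho_W-\rho_{W_0}$, and to deconvolve at small times. The losses in \eqref{oldrate} come from interpolating the derivatives of $\rho_W-\rho_{W_0}$, and from using only times $t\lesssim|k|^{-\zeta}$, at which $\hat\rho_{W_0}(t,k)$ is still close to $\hat\phi(k)$. We avoid the first loss by putting all derivatives on test functions. This is familiar from weak-form methods such as \cite{LL}, but here each frequency receives its own time window, of length about $|k|^{-2}$. On so long a window $\hat\rho_{W_0}(t,k)$ need not stay close to $\hat\phi(k)$, because it is coupled to modes that may be far larger. We show instead that $e^{\lambda_kt}\hat\rho_{W_0}(t,k)$ is very nearly a polynomial of bounded degree, so that a higher order kernel in time extracts $\hat\phi(k)$ from it. This removes the second loss. The same test functions provide the one-step correction.

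\section{Main results}

\subsection{Notation}

Functions are real valued, apart from $e_k(x)=e^{2\pi ik\cdot x}$ and Fourier coefficients $\hat f(k)=\int_{\T^d}f\bar e_k$. We write $(\xi_k)_{k\ne0}$ for the real orthonormal basis of the mean zero functions in which $\xi_k,\xi_{-k}$ are the cosine and sine of frequency $\pm k$. The Fourier projection onto $|k|\le K$ is $P_K$, and $Q_K=I-P_K$. We use the Sobolev and Besov ($B^\beta=B^\beta_{2\infty}$) norms
\[
\|f\|_{H^r}^2=\sum_{k}\max(1,|k|)^{2r}|\hat f(k)|^2,\qquad
\|f\|_{B^\beta}=\|f\|_{L^2}+\sup_{K\ge1}K^\beta\|Q_Kf\|_{L^2},
\]
so that $H^\beta\subset B^\beta$. The inner product of $L^2(\T^d)$ is $\langle\cdot,\cdot\rangle$. The inner product and norm of $L^2(\mX,dt\,dx)$ are $\langle\cdot,\cdot\rangle_\mX$ and $\|\cdot\|_\mX$.

All potentials have mean zero, and $\mB^s(M)$ is the set of potentials with $\|W\|_{H^s}\le M$. \emph{Throughout we assume $s>1+d/2$.} By the Cauchy--Schwarz inequality,
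\begin{equation}\label{wiener}
\|W\|_{C^1}\lesssim\sum_k|k||\hat W(k)|\lesssim\|W\|_{H^s}.
\end{equation}
Constants $c,C$, and those implicit in $\lesssim$ and $\simeq$, may depend on $d,T,\phi$, on the smoothness exponents, and on the stated norm bounds for the potentials. The data $D_N=(Y_i,t_i,X_i)_{i\le N}$ have law $P_W^N$, and $W_0$ is the true potential.

\subsection{Gaussian priors and contraction rates for the density}

\begin{condbeta}
The initial condition $\phi$ is a strictly positive Lipschitz probability density on $\T^d$, and $\phi\in B^\beta$ for some real $\beta\ge1$.
\end{condbeta}

Under this condition \eqref{PDE} is well posed for every $W\in C^1$; see Theorem \ref{thm:reg}. Set
\begin{equation}\label{delta}
\kappa=\beta+1+\frac d2,\qquad \delta_N=N^{-\frac{s+\kappa}{2s+2\kappa+d}} .
\end{equation}
The prior $\Pi=\Pi_N$ is the law in $C^1(\T^d)$ of
\begin{equation}\label{prior}
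W=\frac1{\sqrt N\delta_N}\sum_{0<|k|\le K_N}(1+|k|^2)^{-s/2}g_k\xi_k,\qquad g_k\sim^{iid}N(0,1),
\end{equation}
for any $K_N$ with $\delta_N^{-1/(s+\beta+1)}\le K_N\le\infty$. Thus truncation is optional. These are the priors of \cite{NPR} with a different tuning; the rescaling goes back to \cite{MNP}. The posterior is
\[
d\Pi(W|D_N)\propto e^{\ell_N(W)}d\Pi(W),\qquad \ell_N(W)=-\frac12\sum_{i=1}^N|Y_i-\rho_W(t_i,X_i)|^2,
\]
and its mean is denoted by $\bar W_N$.

\begin{theorem}\label{thm:forward}
Assume Condition $\beta$. For every $M>0$ there is $L>0$ such that, as $N\to\infty$,
\[
\sup_{W_0\in\mB^s(M)}E^N_{W_0}\,\Pi\big(W:\|\rho_W-\rho_{W_0}\|_\mX>L\delta_N\,\big|\,D_N\big)\to0 .
\]
\end{theorem}

The rate in \cite[Thm.~1]{NPR} is \eqref{delta} with $\beta$ in place of $\kappa$. The theorem therefore gains $1+d/2$ orders of smoothing. By Theorem \ref{thm:minimax} below, no further gain is possible in general.

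\subsection{Stability and recovery of the potential}

We now also assume \eqref{decon}. Together with Condition $\beta$ this forces $\zeta\ge\beta+d/2$. An important special case is that of a positive Lipschitz density with
\begin{equation}\label{twosided}
c_0|k|^{-\zeta}\le|\hat\phi(k)|\le C_0|k|^{-\zeta},\qquad k\neq0 .
\end{equation}
Then Condition $\beta$ holds with $\beta=\zeta-d/2$, and under \eqref{twosided} we always make this choice. Define
\begin{equation}\label{nu}
\nu=\zeta+3\gamma-2,\qquad\text{where}\quad
\begin{cases}\gamma=1&\text{if }\zeta<s+\beta,\\ \gamma>\zeta/(s+\beta)\text{ is arbitrary}&\text{otherwise.}\end{cases}
\end{equation}
The first case, in which $\nu=\zeta+1$, is the main one. It covers all parameters for which \eqref{oldrate} is positive. It also always occurs under \eqref{twosided}, where $\nu=\kappa=\zeta+1$.

\begin{theorem}\label{thm:stab}
Assume Condition $\beta$ and \eqref{decon}, and let $M>0$. There is $C>0$ such that for all $V\in\mB^s(M)$ and all potentials $W$ with $\|W\|_{C^1}\le M$,
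\begin{equation}\label{stab}
\|W-V\|_{H^{-\nu}}\le C\|\rho_W-\rho_V\|_\mX .
\end{equation}
If \eqref{twosided} holds, then
\begin{equation}\label{bilip}
C^{-1}\|W-V\|_{H^{-\zeta-1}}\le\|\rho_W-\rho_V\|_\mX\le C\|W-V\|_{H^{-\zeta-1}} .
\end{equation}
\end{theorem}

Only one of the two potentials has to lie in $H^s$. This lets us apply the estimate to draws from the untruncated posterior.

\begin{theorem}\label{thm:post}
Assume Condition $\beta$ and \eqref{decon}, and put $\eta_N=\delta_N^{s/(s+\nu)}$. For every $M>0$ there is $L>0$ such that, uniformly in $W_0\in\mB^s(M)$,
\[
E^N_{W_0}\,\Pi\big(W:\|W-W_0\|_{L^2}>L\eta_N\,\big|\,D_N\big)\to0,\qquad
P^N_{W_0}\big(\|\bar W_N-W_0\|_{L^2}>L\eta_N\big)\to0 .
\]
Under \eqref{twosided} the rates are
\[
\eta_N=N^{-\frac{s}{2s+2\zeta+2+d}},\qquad \delta_N=N^{-\frac{s+\zeta+1}{2s+2\zeta+2+d}},
\]
and in addition $P^N_{W_0}(\|\rho_{\bar W_N}-\rho_{W_0}\|_\mX>L\delta_N)\to0$ uniformly.
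\end{theorem}

The rate $\eta_N$ is polynomial for all $s$ and $\zeta$, and it is strictly faster than $N^{-\theta}$ whenever \cite[Thm.~3]{NPR} applies. Indeed, if $\theta>0$ then $\nu=\zeta+1$, and since $\zeta>\beta\ge4$ there, a factor by factor comparison gives
\[
\frac{s+\kappa}{2s+2\kappa+d}\Big(1-\frac{\zeta+1}{s+\zeta+1}\Big)>\frac{s+\beta}{2s+2\beta+d}\Big(1-\frac2\beta-\frac{3\zeta}{2(s+\beta)}\Big)=\theta .
\]

\subsection{The minimax rate}

When $\zeta>\beta+d/2$, the exponent of $\eta_N$ is smaller than $\theta^*$. The next theorem closes this gap and gives the matching lower bound. We say that \eqref{decon} is \emph{attained} if there are $c,C>0$ such that, for all large $K$,
\begin{equation}\label{attained}
I_K=\big\{k:K<|k|\le2K,\ |\hat\phi(k)|\le C|k|^{-\zeta}\big\}\quad\text{has at least $cK^d$ elements.}
\end{equation}
This is the case under \eqref{twosided}.

\begin{theorem}\label{thm:minimax}
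Assume Condition $\beta$ and \eqref{decon} with $\zeta<s+\beta$, and let $M>0$.
\begin{itemize}
\item[(i)] There is an estimator $\widetilde W_N$ such that for every $r\ge s$ and some $L=L(r)$,
\[
\sup_{W_0\in\mB^r(M)}P^N_{W_0}\Big(\|\widetilde W_N-W_0\|_{L^2}>LN^{-\frac r{2r+2\zeta+2+d}}\Big)\to0 .
\]
The estimator depends on $s$ and $M$, but not on $r$.
\item[(ii)] If \eqref{decon} is attained, then for every $r\ge s$ there is $c>0$ such that
\[
\liminf_{N\to\infty}\ \inf_{W_N}\ \sup_{W_0\in\mB^r(M)}P^N_{W_0}\Big(\|W_N-W_0\|_{L^2}\ge cN^{-\frac r{2r+2\zeta+2+d}}\Big)\ge\frac12,
\]
the infimum being over all estimators. Under \eqref{twosided}, the same lower bound holds for estimating $\rho_{W_0}$ in $\|\cdot\|_\mX$ over $\mB^s(M)$, with rate $\delta_N$.
\end{itemize}
\end{theorem}

In particular, under \eqref{twosided} one prior is minimax optimal for both the potential and the density.

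\begin{example}[Laplace-type densities]
Let $\hat\phi(k)=(1+2\pi^2|k|^2)^{-\zeta/2}$. This density is a Gamma mixture of heat kernels, hence positive, and it is Lipschitz if $\zeta>d+1$. For even $\zeta$ it is the density of \cite[Ex.~3]{NPR}. It satisfies \eqref{twosided}, so the posterior attains the minimax rate $N^{-\theta^*}$ for all $s>1+d/2$. It also lies in $H^\beta$ for every $\beta<\zeta-d/2$. Hence $\theta^*$ cannot be increased for any $(\beta,\zeta)$ allowed in \cite[Thm.~3]{NPR}.

For $d=1$ and $\zeta=6$, the admissible even integer in \eqref{oldrate} is $\beta=4$, and
\[
\theta=\frac{s-14}{4s+18},\qquad\theta^*=\frac s{2s+15}.
\]
At $s=20$ these are about $0.06$ and $0.36$. The periodised Laplace density itself ($d=1$, $\zeta=2$) is too rough for \cite{NPR,CN}. It is Lipschitz, and gives the faster minimax rate $N^{-s/(2s+7)}$.
\end{example}

\begin{example}[Independent coordinates]
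Let $d\ge2$ and $\hat\phi(k)=\prod_{i\le d}(1+2\pi^2k_i^2)^{-1}$. Condition $\beta$ holds with $\beta=3/2$, and \eqref{decon} holds with $\zeta=2d$. The bound \eqref{twosided} fails along the axes, but \eqref{decon} is attained on the cone $\min_i|k_i|\ge|k|/(2\sqrt d)$. By Theorem \ref{thm:minimax}, the minimax rate is $N^{-s/(2s+5d+2)}$ for all $s>2d-3/2$.
\end{example}

\begin{remark}[What remains open]
For $\zeta\ge s+\beta$ we obtain polynomial rates, but do not claim that they are optimal. For $\beta+d/2<\zeta<s+\beta$ we do not know whether the uncorrected posterior attains $N^{-\theta^*}$. Neither case arises under \eqref{twosided}.
\end{remark}

\section{Proofs}

We use throughout the bounds of Theorem \ref{thm:reg}, which is proved independently in Section \ref{sec:reg}. In particular, $\rho_W$ is bounded, bounded away from zero and Lipschitz in $x$, uniformly over $C^1$-bounded sets of potentials.

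\subsection{Proof of Theorem \ref{thm:forward}: the rate for the density}

For potentials $W,V$ with $C^1$-norms at most $M$, write
\[
h=W-V,\qquad u=\rho_W-\rho_V,\qquad v=h\ast\rho_V .
\]
Subtracting the two equations gives the following identity, versions of which are used in \cite{NPR,CN}:
\begin{equation}\label{diff}
\partial_tu-\Delta u-\nabla\cdot(A_{W,V}u)=\nabla\cdot(\rho_V\nabla v),\qquad u(0)=0,
\end{equation}
where $A_{W,V}u=u\,(\nabla W\ast\rho_W)+\rho_V\,(\nabla W\ast u)$. At each time, $A_{W,V}$ is a linear operator from $L^2$ to $(L^2)^d$ of norm at most $C$. Define
\[
\sigma_k^2(V)=\int_0^T|\hat\rho_V(t,k)|^2dt=\sigma^2_{-k}(V).
\]

\begin{lemma}\label{lem:forward}
Under Condition $\beta$, and with this notation,
\begin{align}
\|u\|_\mX^2&\le C\|v\|_\mX^2=C\sum_{k\ne0}\sigma_k^2(V)\langle h,\xi_k\rangle^2,\label{fwd1}\\
\|u(t)\|_{L^2}&\le C\sqrt t\,\sup_{t'\le T}\|\nabla v(t')\|_{L^2},\qquad 0\le t\le T.\label{fwd2}
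\end{align}
\end{lemma}

\begin{proof}
Since $u(t)$ has mean zero, we may test \eqref{diff} with $z=(-\Delta)^{-1}u$. As $\rho_V$ is Lipschitz, $\|\nabla\cdot(\rho_V\nabla z)\|_{L^2}\le C\|u\|_{L^2}$. Therefore
\[
\frac12\frac d{dt}\|\nabla z\|_{L^2}^2+\|u\|_{L^2}^2=-\langle A_{W,V}u,\nabla z\rangle+\langle v,\nabla\cdot(\rho_V\nabla z)\rangle\le\frac12\|u\|_{L^2}^2+C\|\nabla z\|_{L^2}^2+C\|v\|_{L^2}^2 .
\]
Gronwall's inequality and Parseval's identity give \eqref{fwd1}. Testing with $u$ instead gives $\frac d{dt}\|u\|_{L^2}^2\le C\|u\|_{L^2}^2+C\|\nabla v\|_{L^2}^2$, and hence \eqref{fwd2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
We use the testing approach of \cite{GGV}, as adapted to inverse problems in \cite{MNP,Ni}. Some care is needed because the weights in \eqref{fwd1} depend on $V$ and are controlled only on average. Put $J=N^{1/(2s+2\kappa+d)}$, so that
\[
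\delta_N=J^{-s-\kappa},\qquad N\delta_N^2=J^d .
\]
All constants below are uniform in $W_0\in\mB^s(M)$.

\smallskip
\emph{Step 1: The weights.} Let $\|h\|_\sigma^2=\sum_{k\neq0}\sigma_k^2(W_0)\langle h,\xi_k\rangle^2$ and $a_k=\sigma_k(W_0)|k|^{-s}\le\sqrt T$. By \eqref{regtail},
\begin{equation}\label{atail}
\sum_{|k|>K}a_k^2\le CK^{-2(s+\beta+1)}=CK^{d-2(s+\kappa)},\qquad K\ge1 .
\end{equation}
So at most $CK^d$ of the $a_k$ exceed $K^{-s-\kappa}$. Hence the nonzero $a_k$, listed in decreasing order, satisfy
\begin{equation}\label{rearr}
a_{(n)}\le Cn^{-p},\qquad p=(s+\kappa)/d>1/2 .
\end{equation}

\emph{Step 2: Regularisation sets.} Let $S=\{k\ne0:|k|\le J\text{ or }a_k>\delta_N\}$, so that $|S|\le CJ^d$. Let $W^S$ be the projection of $W$ onto the span of $(\xi_k)_{k\in S}$, and define
\[
\|W\|_*=\|W\|_{C^1}+\|W^S\|_{H^s}+J^s\|W-W^S\|_{L^2}+\delta_N^{-1}\|W-W^S\|_\sigma .
\]
Each of the four terms has bounded second moment under $\Pi$. For the first, the untruncated and unscaled series in \eqref{prior} is a Gaussian element of $C^1$ because $s>1+d/2$, and truncation does not increase moments, by Jensen's inequality. For the other three, use $|S|\le CJ^d$, the bound $\sum_{|k|>J}|k|^{-2s}\le CJ^{d-2s}$, and \eqref{atail}.

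By \eqref{wiener} and the definition of $S$ we have $\|w\|_*\le C\|w\|_{H^s}$. The unit ball of the reproducing kernel Hilbert space (RKHS) of $\Pi$ lies in $\mB^s(J^{-d/2})$. Gaussian concentration \cite[Thm.~2.5.8]{GN} thus gives $c,x_0>0$ such that
\begin{equation}\label{conc}
\Pi(\|W\|_*>x)\le e^{-cx^2J^d},\qquad x\ge x_0 .
\end{equation}

\emph{Step 3: Prior mass.} Under the prior, $\|W\|_\sigma^2\le J^{-d}\sum_na_{(n)}^2g_{(n)}^2$, where the $g_k$ are reordered along with the $a_k$. Let $D=\lceil J^d\rceil$. The event that $|g_{(n)}|\le(n/D)^p$ for all $n\le D$ has probability at least $\prod_{n\le D}c(n/D)^p\ge e^{-CD}$. On it, the first $D$ terms of the sum contribute at most $CD^{1-2p}$, by \eqref{rearr}. By Markov's inequality the remaining terms satisfy a bound of the same form on an independent event of probability at least $1/2$. Since $J^{-d}D^{1-2p}\le2\delta_N^2$, we find from \eqref{conc} that for large enough $C$ and $C'$ the symmetric set
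\[
F=\{W:\|W\|_\sigma\le C\delta_N,\ \|W\|_{C^1}\le C'\}
\]
has prior mass at least $e^{-CJ^d}$.

The squared RKHS norm of $P_{K_N}W_0$ is $O(J^d)$. By the Cameron--Martin theorem \cite[Cor.~2.6.18]{GN}, the set $P_{K_N}W_0+F$ also has mass at least $e^{-CJ^d}$, with a larger $C$. Further, $\|Q_{K_N}W_0\|_\sigma\le CK_N^{-s-\beta-1}\le C\delta_N$ by \eqref{atail}. So by \eqref{fwd1}, on this set $\rho_W$ is uniformly bounded and $\|\rho_W-\rho_{W_0}\|_\mX\le C\delta_N$. The log-likelihood ratio of one observation then has mean and second moment $O(\delta_N^2)$. Jensen's and Chebyshev's inequalities \cite[Lem.~8.1]{GGV} give $A>0$ such that
\[
\Omega_N=\Big\{\int e^{\ell_N(W)-\ell_N(W_0)}d\Pi(W)\ge e^{-AJ^d}\Big\}\quad\text{satisfies}\quad P^N_{W_0}(\Omega_N^c)\le CJ^{-d}.
\]
Using \eqref{conc}, fix $M'$ so that $\Theta_N=\{\|W\|_*\le M'\}$ satisfies $\Pi(\Theta_N^c)\le e^{-2(A+2)J^d}$.

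\smallskip
\emph{Step 4: Tests.} The Hellinger distance between the laws of one observation is given by
\[
d_H^2(W,W')=\frac2T\int_\mX\big(1-e^{-(\rho_W-\rho_{W'})^2/8}\big)\,dt\,dx .
\]
On $\Theta_N\cup\{W_0\}$ the densities are uniformly bounded, so $d_H(W,W')\simeq\|\rho_W-\rho_{W'}\|_\mX$. Apply \eqref{fwd1} with $V=W'$, write $\rho_{W'}=\rho_{W_0}+(\rho_{W'}-\rho_{W_0})$, and use Young's convolution inequality. For $W,W'\in\Theta_N$ this gives
\begin{equation}\label{local}
d_H(W,W')\le C_1\|W-W'\|_\sigma+C_1\|W-W'\|_\infty\,d_H(W',W_0).
\end{equation}

Every element of $\Theta_N$ is within $\|\cdot\|_\sigma$-distance $M'\delta_N$ of $\mB^s(M')$. For this seminorm, $\mB^s(M')$ is an ellipsoid in $\ell^2$ with semi-axes $M'a_{(n)}$. The ellipsoid with semi-axes $n^{-p}$ has metric entropy $O(\delta^{-1/p})$ at radius $\delta$, and $\delta_N^{-1/p}=J^d$. Also, $C^1$-balls are totally bounded for $\|\cdot\|_\infty$. We can therefore divide $\Theta_N$ into at most $e^{C_2J^d}$ cells, each of $\|\cdot\|_\sigma$-diameter at most $4M'\delta_N$ and $\|\cdot\|_\infty$-diameter at most $1/(4C_1)$.

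Let $\mG_N=\{W\in\Theta_N:\|\rho_W-\rho_{W_0}\|_\mX\le L\delta_N\}$. In each cell not contained in $\mG_N$, choose a point $W'\notin\mG_N$. If $L$ is large, \eqref{local} shows that the cell lies in $\{W:d_H(W,W')<d_H(W',W_0)/2\}$. By the theorem of Le Cam and Birg\'e \cite[App.~D]{GV}, $W_0$ can be tested against this ball with both error probabilities at most $e^{-cNd_H^2(W',W_0)}$, where $c$ is universal. For $L$ large enough, the maximum $\Phi_N$ of these tests satisfies
\[
E^N_{W_0}\Phi_N\le e^{-J^d},\qquad\sup_{W\in\Theta_N\setminus\mG_N}E^N_W(1-\Phi_N)\le e^{-(A+2)J^d}.
\]

\emph{Step 5: Conclusion.} By Fubini's theorem, and the Cauchy--Schwarz inequality on $\Theta_N^c$,
\begin{align*}
&E^N_{W_0}\Big[1_{\Omega_N}(1-\Phi_N)\int_{\mG_N^c}(1+\|W\|_{C^1})\,d\Pi(W|D_N)\Big]\\
&\qquad\le e^{AJ^d}\int_{\mG_N^c}(1+\|W\|_{C^1})\,E_W^N(1-\Phi_N)\,d\Pi(W)\le Ce^{-2J^d}.
\end{align*}
Hence, with probability tending to one uniformly in $W_0$,
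\begin{equation}\label{posttail}
\int_{\mG_N^c}(1+\|W\|_{C^1})\,d\Pi(W|D_N)\le e^{-J^d}.
\end{equation}
This implies the theorem.
\end{proof}

\subsection{Proof of Theorems \ref{thm:stab} and \ref{thm:post}: stability and the rate for the potential}

In this subsection Condition $\beta$ and \eqref{decon} are in force, and $V\in\mB^s(M)$. Recall from \eqref{nu} that $\gamma\ge1$ and $\gamma(s+\beta)>\zeta$. For $0<\tau\le\min(1,T)$, to be fixed later, set
\[
\tau_k=\tau|k|^{-2\gamma},\qquad k\ne0 .
\]
Note that $e^{\lambda_kt}\le e^{4\pi^2}$ for $t\le\tau_k$. The first lemma describes the $k$-th mode on $[0,\tau_k]$.

\begin{lemma}\label{lem:poly}
There are $m\in\mathbb N$ and $C>0$, independent of $V,k$ and $\tau$, with the following property. For every $k\ne0$ there is a complex polynomial $p_k$ of degree less than $m$ such that $p_k(0)=\hat\phi(k)$ and
\[
\sup_{0\le t\le\tau_k}\big|e^{\lambda_kt}\hat\rho_V(t,k)-p_k(t)\big|\le C\sqrt\tau\,|k|^{-\zeta}.
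\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in(0,\gamma)$ with $\gamma+\vartheta(s+\beta-1)\ge\zeta$, and an integer $m\ge\zeta/(\gamma-\vartheta)$. Fix $k$, and put $R=|k|^\vartheta\ge1$ and $W=P_RV$. By \eqref{wiener}, $\|W\|_{C^1}\le C$.

\smallskip
\emph{Step 1: Removing the high frequencies of the potential.} By \eqref{regbd}, $|\hat\rho_V(t,j)|\le C|j|^{-\beta}$ for $j\neq0$. So $\|\nabla Q_RV\ast\rho_V(t)\|_{L^2}\le CR^{1-s-\beta}$ for all $t$. For $t\le\tau_k$, \eqref{fwd2} now gives
\begin{equation}\label{trunc}
|\hat\rho_V(t,k)-\hat\rho_W(t,k)|\le C\sqrt\tau\,|k|^{-\gamma}R^{1-s-\beta}\le C\sqrt\tau\,|k|^{-\zeta}.
\end{equation}

\emph{Step 2: Time derivatives of the modes.} The coefficients $y_l(t)=\hat\rho_W(t,l)$ satisfy $|y_l|\le1$ and
\begin{equation}\label{ode}
y_l'=-\lambda_ly_l-4\pi^2\sum_{|j|\le R}(l\cdot j)\hat V(j)\,y_j\,y_{l-j}.
\end{equation}
The sum is finite, so all $y_l$ are smooth on $[0,T]$. Differentiate \eqref{ode} $n$ times by Leibniz' rule. Using $\sum_j|j||\hat V(j)|\le C$, and the fact that $|j|+R$ and $|l-j|+R$ are at most $2(|l|+R)$, we obtain by induction on $n$
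\begin{equation}\label{crude}
|y_l^{(n)}(t)|\le C_n(|l|+R)^{2n},\qquad l\in\Z^d,\ t\le T.
\end{equation}
For $l$ near $k$ we can do better after removing the common decay. The functions $f_l=e^{\lambda_kt}y_l$ solve
\begin{equation}\label{ode2}
f_l'=(\lambda_k-\lambda_l)f_l-4\pi^2\sum_{|j|\le R}(l\cdot j)\hat V(j)\,y_j\,f_{l-j}.
\end{equation}
Put $\Lambda=R(|k|+R)$. We claim that
\begin{equation}\label{fine}
|f_l^{(n)}(t)|\le C\Lambda^n\qquad\text{for } 0\le n\le m,\quad|l-k|\le(m-n)R,\quad t\le\tau_k .
\end{equation}
This is clear for $n=0$. Suppose it holds up to order $n<m$, and let $|l-k|\le(m-n-1)R$. Then $|\lambda_k-\lambda_l|+|l|\le C\Lambda$. For $|j|\le R$ we have $|l-j-k|\le(m-n)R$, and $|y_j^{(i)}|\le C\Lambda^i$ for $i\le n$ by \eqref{crude}. Differentiating \eqref{ode2} $n$ times therefore gives $|f_l^{(n+1)}|\le C\Lambda^{n+1}$, which proves \eqref{fine}.

Let $p_k$ be the Taylor polynomial of $f_k$ at $0$ of order $m-1$, so that $p_k(0)=\hat\phi(k)$. Since $\Lambda\le2|k|^{\vartheta+\gamma}$, on $[0,\tau_k]$ we have
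\[
|f_k-p_k|\le C(\Lambda\tau_k)^m\le C\tau^m|k|^{-(\gamma-\vartheta)m}\le C\sqrt\tau\,|k|^{-\zeta}.
\]
Combining this with \eqref{trunc} proves the lemma.
\end{proof}

Next let $\sL_t\psi=\nabla\cdot(\rho_V(t)\nabla\psi)$, regarded as an operator on mean zero functions.

\begin{lemma}\label{lem:elliptic}
Let $G:[0,T]\to L^2(\T^d)$ be Lipschitz, with $G(t)$ of mean zero. Then $\psi(t)=\sL_t^{-1}G(t)$ defines a Lipschitz map into $L^2$, and for almost every $t$,
\[
\|\psi(t)\|_{H^2}+\|\partial_t\psi(t)\|_{L^2}\le C\big(\|G(t)\|_{L^2}+\|\partial_tG(t)\|_{H^{-2}}\big).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_V$, and let $f\in L^2$ have mean zero. By the Lax--Milgram lemma, $z=\sL_t^{-1}f$ exists and $\|\nabla z\|_{L^2}\le C\|f\|_{L^2}$. Since $\Delta z=(f-\nabla\rho\cdot\nabla z)/\rho$, we get $\|z\|_{H^2}\le C\|f\|_{L^2}$ uniformly in $t$. This bounds $\|\psi(t)\|_{H^2}$.

Now let $t<t'$ and $z=\sL_{t'}^{-1}f$. By symmetry of $\sL_{t'}$,
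\[
\langle\psi(t')-\psi(t),f\rangle=\langle G(t')-G(t),z\rangle+\int_{\T^d}(\rho(t')-\rho(t))\,\nabla\psi(t)\cdot\nabla z\,dx .
\]
By \eqref{PDE}, $\rho(t')-\rho(t)$ is the divergence of the vector field $\int_t^{t'}(\nabla\rho+\rho\nabla V\ast\rho)$, whose supremum norm is at most $C(t'-t)$. The gradient of $\nabla\psi(t)\cdot\nabla z$ has $L^1$-norm at most $C\|\psi(t)\|_{H^2}\|z\|_{H^2}$. Integrating by parts and taking the supremum over $\|f\|_{L^2}\le1$ gives
\[
\|\psi(t')-\psi(t)\|_{L^2}\le C\|G(t')-G(t)\|_{H^{-2}}+C(t'-t)\|G(t)\|_{L^2}.
\]
So $\psi$ is Lipschitz, and the bound on $\partial_t\psi$ follows by letting $t'\downarrow t$.
\end{proof}

We can now express linear functionals of $W-V$ through $\rho_W-\rho_V$, up to a quadratic error.

\begin{lemma}\label{lem:dual}
For every $V\in\mB^s(M)$ there is a linear map $f\mapsto\Psi_f\in L^2(\mX)$, defined on mean zero trigonometric polynomials, such that $\|\Psi_f\|_\mX\le C\|f\|_{H^\nu}$ and
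\begin{equation}\label{dual}
\big|\langle W-V,f\rangle-\langle\rho_W-\rho_V,\Psi_f\rangle_\mX\big|\le C\|W-V\|_{L^2}\,\|\rho_W-\rho_V\|_\mX\,\|f\|_{H^\nu}.
\end{equation}
The map does not depend on $W$. The constant is uniform over $V\in\mB^s(M)$ and over $C^1$-bounded sets of potentials $W$.
\end{lemma}

\begin{proof}
\emph{Step 1: Kernels in time.} With $m$ from Lemma \ref{lem:poly}, fix a real polynomial $q$ such that
\[
q(1)=0,\qquad\int_0^1q(y)\,dy=1,\qquad\int_0^1q(y)y^j\,dy=0\quad(1\le j<m).
\]
There is one of the form $(1-y)\tilde q(y)$ with $\deg\tilde q<m$, because the Gram matrix of $1,\dots,y^{m-1}$ for the weight $1-y$ is invertible. Define
\[
\chi_k(t)=\tau_k^{-1}q(t/\tau_k)\,e^{\lambda_kt}\,1_{[0,\tau_k]}(t),\qquad\mu_k=\int_0^T\chi_k(t)\hat\rho_V(t,k)\,dt .
\]
Each $\chi_k$ is Lipschitz on $[0,T]$ and vanishes at $T$. Since $\int_0^1q(y)p_k(\tau_ky)dy=\hat\phi(k)$, Lemma \ref{lem:poly} gives $|\mu_k-\hat\phi(k)|\le C\sqrt\tau|k|^{-\zeta}$. By \eqref{decon} we can fix $\tau$, independently of $V$, so that
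\begin{equation}\label{mu}
|\mu_k|\ge\tfrac12c_0|k|^{-\zeta}\qquad\text{for all }k\ne0 .
\end{equation}
As $|\chi_k|\le C\tau_k^{-1}$, $|\chi_k'|\le C\tau_k^{-2}$ and $\gamma\ge1$, we also have
\begin{equation}\label{chi}
\int_0^T\big(|\chi_k|^2+|k|^{-4}|\chi_k'|^2\big)dt\le C\big(|k|^{2\gamma}+|k|^{6\gamma-4}\big)\le C|k|^{2(\nu-\zeta)} .
\end{equation}

\emph{Step 2: Test functions.} Put
\[
G_f(t)=\sum_{k\ne0}\frac{\hat f(k)}{\overline{\mu_k}}\,\chi_k(t)\,e_k,\qquad\psi_f(t)=\sL_t^{-1}G_f(t).
\]
These functions are real because $\mu_{-k}=\overline{\mu_k}$. By \eqref{mu}, \eqref{chi} and Lemma \ref{lem:elliptic},
\begin{equation}\label{psibd}
\|G_f\|_\mX+\|\psi_f\|_{L^2([0,T];H^2)}+\|\partial_t\psi_f\|_\mX\le C\|f\|_{H^\nu}.
\end{equation}
With $h,u,v$ as in \eqref{diff}, Parseval's identity and the definition of $\mu_k$ give
\[
\langle\nabla\cdot(\rho_V\nabla v),\psi_f\rangle_\mX=\langle h\ast\rho_V,G_f\rangle_\mX=\sum_{k\ne0}\hat h(k)\overline{\hat f(k)}=\langle h,f\rangle .
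\]
Test \eqref{diff} with $\psi_f$. There are no boundary terms in time, because $u(0)=0$ and $\psi_f(T)=0$. We obtain the exact identity
\begin{equation}\label{exact}
\langle h,f\rangle=-\langle u,\partial_t\psi_f+\Delta\psi_f\rangle_\mX+\langle A_{W,V}u,\nabla\psi_f\rangle_\mX .
\end{equation}
Define $\Psi_f=-\partial_t\psi_f-\Delta\psi_f+A_{V,V}^*\nabla\psi_f$, where $A^*_{V,V}$ is the $L^2$-adjoint. This does not involve $W$, and $\|\Psi_f\|_\mX\le C\|f\|_{H^\nu}$ by \eqref{psibd}.

\smallskip
\emph{Step 3: The remainder.} We have
\[
(A_{W,V}-A_{V,V})u=u\,(h\ast\nabla\rho_W+\nabla V\ast u)+\rho_V\nabla(h\ast u).
\]
So \eqref{exact} and one integration by parts give
\[
\langle h,f\rangle-\langle u,\Psi_f\rangle_\mX=\big\langle u\,(h\ast\nabla\rho_W+\nabla V\ast u),\nabla\psi_f\big\rangle_\mX-\langle h\ast u,G_f\rangle_\mX .
\]
Here $\|h\ast\nabla\rho_W\|_\infty\le C\|h\|_{L^2}$ and $\|h\ast u\|_\mX\le\|h\|_{L^2}\|u\|_\mX$. Finally, \eqref{fwd2} and $\nabla v=h\ast\nabla\rho_V$ give $\|\nabla V\ast u(t)\|_\infty\le C\|u(t)\|_{L^2}\le C\|h\|_{L^2}$. Now \eqref{dual} follows from \eqref{psibd}.
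\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Since $\|W-V\|_{L^2}$ is bounded, Lemma \ref{lem:dual} gives
\[
|\langle W-V,f\rangle|\le C\|\rho_W-\rho_V\|_\mX\|f\|_{H^\nu}.
\]
Taking the supremum over $\|f\|_{H^\nu}\le1$ proves \eqref{stab}. Under \eqref{twosided} we have $\nu=\zeta+1$, and the upper bound in \eqref{bilip} follows from \eqref{fwd1} and \eqref{regmode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
Let $W$ belong to the set $\mG_N$ in \eqref{posttail}, and put $h=W-W_0$. Theorem \ref{thm:stab} with $V=W_0$ gives $\|h\|_{H^{-\nu}}\le C\delta_N$. Take $K=\delta_N^{-1/(s+\nu)}$. Then $K\le J$, because $\nu\ge\zeta+1\ge\kappa$. As $\|W\|_*\le M'$,
\[
\|h\|_{L^2}\le\|P_Kh\|_{L^2}+\|Q_K(W^S-W_0)\|_{L^2}+\|W-W^S\|_{L^2}\le C(K^\nu\delta_N+K^{-s}+J^{-s})\le C\eta_N .
\]
Together with \eqref{posttail}, this proves contraction.

Next let $\|\cdot\|$ be the norm of $L^2$, $H^{-\nu}$ or $C^1$. On the event \eqref{posttail}, Jensen's inequality gives
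\[
\|\bar W_N-W_0\|\le\sup_{W\in\mG_N}\|W-W_0\|+Ce^{-J^d}.
\]
The right side is $O(\eta_N)$, $O(\delta_N)$ and $O(1)$ in the three cases. The first bound is the claim for $\bar W_N$. Under \eqref{twosided}, the other two and \eqref{bilip} give the claim for $\rho_{\bar W_N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}: debiasing and the lower bound}

\begin{proof}[Proof of (i)]
Here $\nu=\zeta+1$. We use the classical one-step construction with sample splitting (see \cite{Bi}, and \cite{AM} for debiasing in other PDE models), with the functions $\Psi_f$ as influence functions.

\smallskip
\emph{Step 1: A pilot estimator.} Let $n=\lfloor N/2\rfloor$, let $L$ be as in Theorem \ref{thm:forward}, and let $(V_i)$ be an $H^s$-dense sequence in $\mB^s(M)$. Define $V$ as the first $V_i$ such that
\[
\Pi_n\big(W:\|\rho_W-\rho_{V_i}\|_\mX\le2L\delta_n\,\big|\,D_n\big)>1/2,
\]
and put $V=0$ if there is none. Let $W_0\in\mB^r(M)\subset\mB^s(M)$. With probability tending to one uniformly, the set $\{W:\|\rho_W-\rho_{W_0}\|_\mX\le L\delta_n\}$ has posterior mass greater than $1/2$. From now on we condition on $D_n$ and assume that this event occurs.

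By \eqref{fwd1}, a suitable $V_i$ then exists. Two sets of mass greater than $1/2$ intersect, so $\|\rho_V-\rho_{W_0}\|_\mX\le3L\delta_n\le C\delta_N$. Theorem \ref{thm:stab} and interpolation between $H^{-\zeta-1}$ and $H^s$ give $\|V-W_0\|_{L^2}\le C\delta_N^{s/(s+\zeta+1)}$. Hence
\begin{equation}\label{rootN}
\sqrt N\,\|V-W_0\|_{L^2}\|\rho_V-\rho_{W_0}\|_\mX\le CJ^{\frac d2-\frac{s(s+\kappa)}{s+\zeta+1}}\le C .
\end{equation}
The last step holds because $s>d/2$ and $\zeta<s+\beta$ imply
\[
s(s+\kappa)=s\Big(s+\frac d2\Big)+s(\beta+1)>sd+\frac d2(\beta+1)>\frac d2(s+\zeta+1).
\]

\emph{Step 2: The correction.} Let $f\mapsto\Psi_f$ be the map of Lemma \ref{lem:dual} for this $V$. For $K\ge1$ and $n<i\le N$ put
\[
Z_i^K=P_KV+T\big(Y_i-\rho_V(t_i,X_i)\big)\sum_{0<|k|\le K}\Psi_{\xi_k}(t_i,X_i)\,\xi_k .
\]
These are iid vectors in the span of $(\xi_k)_{0<|k|\le K}$. For $f$ in that span,
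\[
\langle EZ_i^K-W_0,f\rangle=\langle\rho_{W_0}-\rho_V,\Psi_f\rangle_\mX-\langle W_0-V,f\rangle .
\]
So \eqref{dual} and \eqref{rootN} give
\begin{equation}\label{bias}
\|EZ_i^K-P_KW_0\|_{L^2}\le CK^{\zeta+1}N^{-1/2}.
\end{equation}
Since $\rho_{W_0}-\rho_V$ is bounded, $\operatorname{Var}\langle Z_i^K,f\rangle\le C\|\Psi_f\|_\mX^2\le CK^{2\zeta+2}\|f\|_{L^2}^2$. The covariance $\Sigma_K$ of $Z_i^K$ therefore satisfies
\begin{equation}\label{var}
\|\Sigma_K\|_{op}\le CK^{2\zeta+2},\qquad\operatorname{tr}\Sigma_K\le CK^{2\zeta+2+d}.
\end{equation}
If $r$ is known, the sample mean of the $Z_i^K$ with $K=N^{1/(2r+2\zeta+2+d)}$ already has error $O_P(K^{-r})$.

\smallskip
\emph{Step 3: Adaptation.} We use the following theorem of Lugosi and Mendelson \cite[Thm.~1]{LM}, in which $C$ is universal. Let $\alpha\in(0,1)$, and take $n'\ge C\log(2/\alpha)$ iid vectors in a Euclidean space, with covariance $\Sigma$. There is an estimator of their mean, depending only on the sample and on $\alpha$, whose error is at most $C\sqrt{(\operatorname{tr}\Sigma+\|\Sigma\|_{op}\log(2/\alpha))/n'}$ with probability at least $1-\alpha$.

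For each dyadic $K\in[1,N]$, let $W^{(K)}$ be this estimator applied to $(Z_i^K)_{i>n}$ with $\alpha=1/N$. By \eqref{bias} and \eqref{var} there is a constant $C_3$, independent of $r$ and $W_0$, such that with probability $1-O(N^{-1}\log N)$, for all these $K$,
\[
\|W^{(K)}-P_KW_0\|_{L^2}\le\omega_K:=C_3K^{\zeta+1}\sqrt{(K^d+\log N)/N}.
\]
Following Lepski \cite{Le}, let $\tilde K$ be the smallest dyadic $K\le N$ such that $\|W^{(K)}-W^{(K')}\|_{L^2}\le4\omega_{K'}$ for all dyadic $K'\in[K,N]$. Set $\widetilde W_N=W^{(\tilde K)}$.

Choose a dyadic $K_*\simeq N^{1/(2r+2\zeta+2+d)}$ so large that $MK_*^{-r}\le\omega_{K_*}$. On the event above, $\|W^{(K)}-W_0\|_{L^2}\le2\omega_K$ for all dyadic $K\in[K_*,N]$. Hence $\tilde K\le K_*$, and
\[
\|\widetilde W_N-W_0\|_{L^2}\le6\omega_{K_*}\le CN^{-r/(2r+2\zeta+2+d)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Let $K=N^{1/(2r+2\zeta+2+d)}$, and let $I_K$ be as in \eqref{attained}. For $b\in\{0,1\}^{I_K}$ put
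\[
W_b=aK^{-r-d/2}\sum_{k\in I_K}b_k\xi_k .
\]
For small $a>0$, all $W_b$ lie in $\mB^r(M)$. The Varshamov--Gilbert lemma \cite[Lem.~2.9]{Ts} gives more than $2^{|I_K|/8}$ vectors $b$, including $0$, whose pairwise Hamming distances are at least $|I_K|/8$. The corresponding potentials are $caK^{-r}$-separated in $L^2$.

For the zero potential, $\rho_0(t)=e^{t\Delta}\phi$. So $\sigma_k^2(0)\le|\hat\phi(k)|^2/(2\lambda_k)\le CK^{-2\zeta-2}$ on $I_K$. By \eqref{fwd1} with $V=0$,
\[
KL(P^N_{W_b},P^N_0)=\frac N{2T}\|\rho_{W_b}-\rho_0\|_\mX^2\le Ca^2NK^{-2r-2\zeta-2}=Ca^2K^d .
\]
For small $a$, this is at most one tenth of the logarithm of the number of nonzero hypotheses. The claim for $W_0$ now follows from \cite[Thm.~2.5]{Ts}.

Under \eqref{twosided} and with $r=s$, \eqref{bilip} shows that the corresponding densities are separated in $\|\cdot\|_\mX$ by $caK^{-s-\zeta-1}=ca\delta_N$. The same theorem then gives the claim for $\rho_{W_0}$.
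\end{proof}

\subsection{Regularity estimates for Lipschitz initial conditions}\label{sec:reg}

The regularity theorem of \cite{NPR} assumes more of $\phi$ and $W$ than we do, so we prove the bounds used above. By a solution of \eqref{PDE} we mean a continuous function on $\mX$ that satisfies
\begin{equation}\label{duhamel}
\rho(t)=e^{t\Delta}\phi+\int_0^te^{(t-t')\Delta}\nabla\cdot(\rho b)(t')\,dt',\qquad b=\nabla W\ast\rho .
\end{equation}

\begin{theorem}\label{thm:reg}
Assume Condition $\beta$, and let $\|W\|_{C^1}\le M$. Then \eqref{PDE} has a unique solution $\rho=\rho_W$, which depends continuously on $W\in C^1$ in the uniform norm. It is a probability density at each time and lies in $L^2([0,T];H^2)\cap H^1([0,T];L^2)$. Moreover
\begin{gather}
\inf_\mX\rho\ge C^{-1},\qquad\sup_{t\le T}\big(\|\rho(t)\|_{W^{1,\infty}}+\|\rho(t)\|_{B^\beta}\big)\le C,\label{regbd}\\
\sum_{|k|>K}\sigma_k^2(W)\le CK^{-2\beta-2},\qquad K\ge1 .\label{regtail}
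\end{gather}
If in addition \eqref{twosided} holds and $W\in\mB^s(M)$, then
\begin{equation}\label{regmode}
\sigma_k(W)\le C|k|^{-\zeta-1},\qquad k\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z=W^{1,\infty}\cap B^\beta$. Leibniz' rule and the product estimate for Besov spaces (\cite[Cor.~2.86]{BCD}, transferred to $\T^d$ by a smooth cut-off) give
\[
\|fg\|_Z\le C\big(\|f\|_\infty\|g\|_Z+\|f\|_Z\|g\|_\infty\big).
\]
Convolution with a kernel acts on $L^\infty$ and on $Z$ with norm at most the $L^1$-norm of the kernel. So on both spaces $e^{t\Delta}$ is a contraction and $e^{t\Delta}\nabla\cdot$ has norm at most $Ct^{-1/2}$. It also follows that
\begin{equation}\label{tame}
\|\rho b\|_Z\le CM\|\rho\|_\infty\|\rho\|_Z .
\end{equation}
Consider the continuous functions on $[0,t_0]\times\T^d$ with $\sup_t\|\rho(t)\|_Z\le2\|\phi\|_Z$. This set is complete for the uniform norm. If $t_0=t_0(M,\|\phi\|_Z)$ is small, the right side of \eqref{duhamel} maps it into itself and is a contraction. This gives a local solution.

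On any closed interval on which $\|\rho(t)\|_Z$ is bounded, $\nabla\cdot(\rho b)$ is bounded. As $\phi\in H^1$, the solution lies in $L^2_tH^2\cap H^1_tL^2$ there, and satisfies $\partial_t\rho=\Delta\rho+b\cdot\nabla\rho+(\nabla\cdot b)\rho$. The weak maximum principle gives
\begin{equation}\label{lower}
\rho(t,x)\ge e^{-t\|\nabla\cdot b\|_\infty}\min\phi,\qquad\text{where}\quad\|\nabla\cdot b\|_\infty\le CM\|\nabla\rho\|_\infty .
\end{equation}
Mass is conserved, so $\rho(t)$ is a probability density and $\|b\|_\infty\le CM$.

We now use the singular Gronwall inequality \cite[Lem.~7.1.1]{He}: if $y\ge0$ is bounded and
\begin{equation}\label{gronwall}
y(t)\le a+C\int_0^t(t-t')^{-1/2}y(t')\,dt',
\end{equation}
then $y\le C'a$, with $C'$ depending only on $C$ and $T$. By \eqref{duhamel} it applies first to $y=\|\rho\|_\infty$, and then, through \eqref{tame}, to $y=\|\rho\|_Z$. So the solution extends to $[0,T]$, and with \eqref{lower} we obtain \eqref{regbd}. Applied to the uniform norm of the difference of two solutions, the same inequality gives uniqueness and continuity in $W$.

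Testing \eqref{PDE} with $Q_K\rho$ gives $\frac d{dt}\|Q_K\rho\|_{L^2}^2+\|\nabla Q_K\rho\|_{L^2}^2\le\|Q_K(\rho b)\|_{L^2}^2$. By \eqref{tame} and \eqref{regbd},
\[
K^2\int_0^T\|Q_K\rho\|_{L^2}^2\,dt\le\|Q_K\phi\|_{L^2}^2+\int_0^T\|Q_K(\rho b)\|_{L^2}^2\,dt\le CK^{-2\beta},
\]
which is \eqref{regtail}.

For \eqref{regmode}, take Fourier coefficients in \eqref{duhamel}:
\begin{equation}\label{duhF}
\hat\rho(t,k)=e^{-\lambda_kt}\hat\phi(k)-4\pi^2\int_0^te^{-\lambda_k(t-t')}\sum_j(k\cdot j)\hat W(j)\hat\rho(t',j)\hat\rho(t',k-j)\,dt'.
\end{equation}
For $n\in\mathbb N$ let $w_n(k)=\min(1+|k|,n)^\zeta$ and $y(t)=\sup_kw_n(k)|\hat\rho(t,k)|\le n^\zeta$. One of $|j|$ and $|k-j|$ is at least $|k|/2$, and $|\hat\rho|\le1$. Hence
\[
w_n(k)|\hat\rho(t,j)\hat\rho(t,k-j)|\le2^\zeta y(t).
\]
By \eqref{twosided}, \eqref{wiener} and $|k|e^{-\lambda_kt}\le Ct^{-1/2}$, the function $y$ satisfies \eqref{gronwall} with constants independent of $n$. Letting $n\to\infty$ shows that the sum in \eqref{duhF} is $O(|k|^{1-\zeta})$. Therefore $|\hat\rho(t,k)|\le C|k|^{-\zeta}(e^{-\lambda_kt}+|k|^{-1})$. Squaring and integrating in time gives \eqref{regmode}.
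\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABPPZ} C.~Amorino, D.~Belomestny, V.~Pilipauskait\.e, M.~Podolskij and S.-Y.~Zhou. Polynomial rates via deconvolution for nonparametric estimation in McKean--Vlasov SDEs. \emph{Probab. Theory Related Fields} 193 (2025), 539--584.

\bibitem{AM} Y.~Atchad\'e and D.~Mukherjee. PDE-constrained inverse problems at the $\sqrt n$ rate via debiased physics-informed neural networks. arXiv:2609.12301 (2026).

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BPZ} D.~Belomestny, M.~Podolskij and S.-Y.~Zhou. On nonparametric estimation of the interaction function in particle system models. arXiv:2402.14419 (2024).

\bibitem{Bi} P.~J.~Bickel. On adaptive estimation. \emph{Ann. Statist.} 10 (1982), 647--671.

\bibitem{CN} A.~Castre and R.~Nickl. On gradient stability in nonlinear PDE models and inference in interacting particle systems. arXiv:2601.10326 (2026).

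\bibitem{DMH} L.~Della Maestra and M.~Hoffmann. Nonparametric estimation for interacting particle systems: McKean--Vlasov models. \emph{Probab. Theory Related Fields} 182 (2022), 551--613.

\bibitem{GGV} S.~Ghosal, J.~K.~Ghosh and A.~W.~van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28 (2000), 500--531.

\bibitem{GV} S.~Ghosal and A.~W.~van der Vaart. \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press, 2017.

\bibitem{GN} E.~Gin\'e and R.~Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.

\bibitem{He} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{LL} Q.~Lang and F.~Lu. Learning interaction kernels in mean-field equations of first-order systems of interacting particles. \emph{SIAM J. Sci. Comput.} 44 (2022), A260--A285.

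\bibitem{Le} O.~V.~Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 454--466.

\bibitem{LM} G.~Lugosi and S.~Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.} 47 (2019), 783--794.

\bibitem{MNP} F.~Monard, R.~Nickl and G.~P.~Paternain. Consistent inversion of noisy non-Abelian X-ray transforms. \emph{Comm. Pure Appl. Math.} 74 (2021), 1045--1099.

\bibitem{Ni} R.~Nickl. \emph{Bayesian Non-linear Statistical Inverse Problems}. EMS Press, 2023.

\bibitem{NiBvM} R.~Nickl. Bernstein--von Mises theorems for time evolution equations. arXiv:2407.14781 (2024).

\bibitem{NPR} R.~Nickl, G.~A.~Pavliotis and K.~Ray. Bayesian nonparametric inference in McKean--Vlasov models. \emph{Ann. Statist.} 53 (2025), 170--193.

\bibitem{Sz} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

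\bibitem{Ts} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
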